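# Strong Phases and CP Violation in the Annihilation Processes $\bar B^0\to K^+K^-,\ K^{*\pm}K^\mp,\ K^{*+}K^{*-}$ and $\bar B_s\to\pi^+\pi^-$ without an Endpoint Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard-scattering predictions for CP violation in pure annihilation decays have relied on particular regulators of the endpoint divergences. We calculate the penguin-to-tree ratio at order $\alpha_s$, including the chirally enhanced twist-three terms, and leave the endpoint integrals arbitrary. The doubly logarithmic divergence can be eliminated in favor of the measured rate. The CP observables then obey a sharp bound around a point fixed by the charm loop at $q^2=m_B^2$, where the strong phase is $-158^\circ$. If the single endpoint logarithms have modulus at most 6 and any phase, the direct asymmetries at this order are $-0.078\pm0.025$ for $B_s\to\pi^+\pi^-$ and, in the $u\leftrightarrow s$ symmetric limit, between $0.11$ and $0.44$ for $B^0\to K^+K^-$. The $C$-odd combination of $K^{*\pm}K^\mp$ is almost free of penguins.

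## I. INTRODUCTION

In a pure annihilation decay neither valence quark of the $B$ meson reaches the final state. Such decays isolate the amplitudes that are least understood in charmless $B$ decays. Two of them have been observed [1]:

$$\mathcal B(B^0\to K^+K^-)=(7.8\pm1.5)\times10^{-8},\qquad \mathcal B(B_s\to\pi^+\pi^-)=(6.9\pm0.9)\times10^{-7}.$$

Their CP asymmetries would reveal the relative strong phase of the $W$-exchange and penguin annihilation amplitudes.

In QCD factorization these amplitudes contain endpoint divergences, which are usually replaced by a complex parameter $X_A$ [2–4]. Su, Wu, Yang and Zhuang [5] used instead a dynamical gluon mass and on-shell quark propagators. They obtained direct asymmetries of $0.39$, $-0.59$ and $0.30$ for $K^+K^-$, $K^{*\pm}K^\mp$ and $K^{*+}K^{*-}$. Zero-bin subtractions give real amplitudes [6]. There are also predictions from $k_T$ factorization [7] and from flavor-symmetry fits [8].

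The closest work is that of Lü, Shen, Wang and Wang [9]. They regulated the divergence with the spectator momentum and found no direct CP violation at tree level. They identified the penguin loops as its source and calculated these at twist two. Their prediction depends on that regulator and omits twist three, where the divergence is doubly logarithmic and the chiral enhancement removes the nominal suppression.

In this paper we lift both restrictions.

1. We calculate the twist-three terms of the loop amplitudes. The charm loop enters multiplicatively, and the chromomagnetic term vanishes.
2. We determine exactly how far the CP observables can move when the endpoint integrals are varied at fixed branching ratio. No assumption is made about the double logarithm or about any phase.
3. We show, without flavor symmetry, that the charm loop does not contribute at this order to the $C$-odd $K^*K$ state.

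The framework is the two-parton hard-scattering approximation of Refs. [2–4]. We do not claim a factorization theorem for the endpoint region.

Section II gives the observables and the contributing diagrams, and Sec. III treats the endpoint singularities. Strong phases and CP asymmetries follow in Secs. IV and V, and Sec. VI concludes. The appendices contain the inputs and the derivation of the amplitudes.

## II. CP-VIOLATING OBSERVABLES AND SELECTION RULES

We use the effective Hamiltonian and the NDR Wilson coefficients of Ref. [2], with $\lambda_p=V_{pb}V_{pd}^*$. For $\bar B_s\to\pi^+\pi^-$, $d$ and $s$ are interchanged. Write

$$\mathcal A(\bar B\to f)=\lambda_u\mathcal A_T-\lambda_t\mathcal A_P,\qquad \zeta=ze^{i\delta}=R\,\frac{\mathcal A_P}{\mathcal A_T},\qquad R\,e^{i\varphi}=-\frac{\lambda_t^*}{\lambda_u^*}.\tag{1}$$

For $B^0$ decays, $\varphi=\alpha$. For a CP-even state the direct and mixing-induced asymmetries are

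$$C=-\frac{2\sin\varphi\ \mathrm{Im}\,\zeta}{D},\qquad S=-\frac{\sin2\varphi+2\sin\varphi\ \mathrm{Re}\,\zeta}{D},\qquad D=1+2\cos\varphi\ \mathrm{Re}\,\zeta+|\zeta|^2.\tag{2}$$

We follow Ref. [5], whose $S$ has the opposite sign to the one quoted by the experiments.

We count $C_3,\dots,C_6$ as $O(\alpha_s)$, so that $\zeta$ starts at $O(\alpha_s)$. Corrections to $\mathcal A_T$, including the difference of the up and charm loops, then affect $\zeta$ only at $O(\alpha_s^2)$. Light masses are neglected and $m_b=m_B=1$.

Two quark pairs must be created. The diagrams of this order fall into three classes.

* The $b\bar d$ pair turns into a single gluon, or meets the two-gluon vertex of $O_{8g}$. These diagrams vanish by color.
* The $b\bar d$ pair annihilates at a four-quark vertex without radiating. This class includes the charm loop with two gluons attached. It is proportional to $p_B^\mu\langle f|\bar q\gamma_\mu(1\mp\gamma_5)q|0\rangle$. The vector current is conserved and the axial divergence has $J^{PC}=0^{-+}$, so the class vanishes for $0^{++}$ and $0^{--}$ states.
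* One pair, with momentum $k_1$, comes from the weak vertex. The other, with momentum $k_2$, comes from a gluon radiated by the $b$ quark or the spectator.

In the last class, the penguin vertex with a vector light-quark current is $2[\bar d\,\Gamma^\mu T^ab][\bar q\gamma_\mu T^aq]$, with $w=k_1^2$ and

$$\Gamma^\mu=c(w)\,\gamma^\mu(1-\gamma_5)+\frac{c_8}{w}\,\gamma^\mu\not{k}_1(1+\gamma_5),\tag{3}$$

$$c(w)=C_4+C_6+aC_1\Big[\tfrac43\ln\tfrac{m_b}{\mu}+\tfrac23-G(w)\Big],\qquad c_8=-2aC_{8g}^{\rm eff},\qquad a=\frac{\alpha_s}{4\pi}.\tag{4}$$

This is the standard one-loop vertex [2]. For on-shell quarks and transverse $\mu$ it reduces to $(c+c_8/w)\gamma^\mu(1-\gamma_5)$, the combination found in the penguin contraction of $a_4$. The loop function is

$$G(w)=\tfrac23\Big[\tfrac53-\ln s_c+Z-\big(1+\tfrac Z2\big)\beta L\Big],\qquad L=\ln\frac{1+\beta}{1-\beta}-i\pi,\tag{5}$$

with $s_c=m_c^2/m_b^2$, $Z=4s_c/w$ and $\beta=\sqrt{1-Z}$. Below threshold, $\beta=i\sqrt{Z-1}$ and $L=-2i\arctan(1/\sqrt{Z-1})$. Electroweak penguins change $c$ by less than 1% and are omitted from it.

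For the tree operator, $c\to C_1$, $c_8\to0$ and $q=u$. The four-quark operators also contain an axial light-quark current, which is controlled by a version of Furry's theorem.

**Selection rule.** *In the third class, only the vector current produces a $C$-even state and only the axial current produces a $C$-odd state. This holds for any gluon propagator, any covariant $B$ wave function and any light-meson wave functions.*

*Proof.* The amplitude is the integral of a covariant tensor $H_{\mu\nu}(k_1,k_2)$ against the Fourier transform of $\langle f|T\,j^{a\mu}j_V^{a\nu}|0\rangle$. Covariance projects $f$ onto $J=0$. Charge conjugation transposes $T^a$ and reverses the sign of $j_V$ but not of $j_A$. Since $T^{aT}\otimes T^{aT}=T^a\otimes T^a$, the product $j_V^aj_V^a$ is even and $j_A^aj_V^a$ is odd. ∎

The $J=0$ states of $K^+K^-$, $\pi^+\pi^-$ and $K^{*+}K^{*-}$ are $C$-even. If the loops are dropped, flavor symmetry therefore gives the real ratio $\mathcal A_P/\mathcal A_T=2(C_4+C_6)/C_1$, whatever the gluon mass. This extends the equality $A_1^i=A_2^i$ found for symmetric distribution amplitudes [2, 9].

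In Ref. [5] the corresponding two integrals differ because the spectator momentum is taken along one meson direction only. The relative phase obtained there results from that choice.

## III. TREATMENT OF THE ENDPOINT SINGULARITIES

Consider $PP$ and longitudinal $VV$ states with meson momenta $p$ and $q$. Put $k_1=xp+yq$ and $\bar x=1-x$, so that $w=xy$ and $v\equiv k_2^2=\bar x\bar y$. Appendix B gives, up to a common phase,

$$\mathcal A_T=NC_1I_T,\qquad \mathcal A_P=2NI_P,\qquad N=\frac{G_F}{\sqrt2}f_Bf_M^2\,\pi\alpha_s\frac{C_F}{N_c^2},\tag{6}$$

$$I_T=\int_0^1\!dx\,dy\,\Big\{\phi(x)\phi(y)K+\frac{2r^2\psi}{v}\Big\},\tag{7}$$

$$I_P=\int_0^1\!dx\,dy\,\Big\{\phi(x)\phi(y)\big[K\,c(w)+K_8\,c_8\big]+\frac{2r^2\psi}{v}\,c(w)\Big\},\tag{8}$$

$$K=\frac{(\bar w+v)^2}{2v^2\bar w},\qquad K_8=\frac{(\bar w-v)^2}{2wv^2\bar w}.$$

Here $\phi$ is the twist-two distribution amplitude and $r$ is the chiral factor. The twist-three weight is $\psi=1$ for pseudoscalars and $\psi=9(2x-1)(2y-1)$ for vectors.

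The factor 2 in $\mathcal A_P$ counts the two flavors that can emerge from the weak vertex. Their equality requires isospin for pions and $u\leftrightarrow s$ symmetry for kaons. We relax the latter in Sec. V.

Let $\delta c(w)=c(w)-c(1)$. Then, identically,

$$I_P=c(1)\,I_T+\Delta,\tag{9}$$

where $\Delta$ is Eq. (8) with $c$ replaced by $\delta c$. The double logarithm comes from the twist-three term at $x,y\to1$. It is absent from $\Delta$, because $\delta c(1)=0$ and there is no twist-three dipole term.

To evaluate $\Delta$ we take $\phi=6x\bar x$ and integrate at fixed $w$. Then $dx\,dy=dw\,dx/x$ with $w<x<1$, and $v=(1-x)(x-w)/x$. The integrands become

$$\phi\phi K=18w\Big(\frac{\bar w}{v}+2+\frac v{\bar w}\Big),\qquad \phi\phi K_8=18\Big(\frac{\bar w}{v}-2+\frac v{\bar w}\Big).$$

Only three integrals occur:

$$\int\frac{dx}{x}=-\ln w,\qquad \int\frac{dx}{x}\,v=-(1+w)\ln w-2\bar w,$$

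$$\int\frac{dx}{x}\frac{\bar w}{v}=\int_0^{\bar w}\frac{d\bar x}{\bar x}+\int_0^{\bar w}\frac{d\bar y}{\bar y}-\ln w\ \equiv\ 2X(w)-\ln w.\tag{10}$$

We define an *endpoint prescription* to be any choice of the following three objects, common to all weak operators:

* a complex function $X_2(w)$ for $X(w)$ in the twist-two terms;
* a complex function $X_3(w)$ for $X(w)$ in the twist-three terms;
* a complex number $Y$ for $\int dx\,dy\,\psi/v$.

Up to power corrections, this includes the usual treatments:

| Treatment | $X(w)$ |
|---|---|
| Parameter $X_A$ [2, 3] | $X_A+\ln\bar w$ |
| Gluon mass $m_g$ | $\ln(\bar w^2m_B^2/m_g^2)-i\pi$ |
| Spectator momentum, twist two, exponential $\phi_B^+$ [9] | $\ln(\bar w\,m_B/\lambda_B)+\gamma_E-1-i\pi$ |

For pseudoscalars we obtain

$$\Delta=F+\int_0^1dw\,\Big\{36\big[w\,\delta c+c_8\big]X_2(w)+4r^2\,\frac{\delta c}{\bar w}\,X_3(w)\Big\},\tag{11}$$

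$$F=36\int_0^1dw\,w\,e(w)\,\delta c+36\Big(\frac{\pi^2}6-2\Big)c_8-2r^2\int_0^1dw\,\frac{\ln w}{\bar w}\,\delta c,\tag{12}$$

where $e(w)=-1-(2-w)\ln w/\bar w$. For vectors, $\psi=9(2w-1+2v)$. The $X_3$ term is then multiplied by $9(2w-1)$ and the last term of $F$ by 9.

The number $Y$ does not appear in $\Delta$. Our only restriction on the prescription is $|X_{2,3}(w)|\le\bar X$. It gives

$$|\Delta|\le M\equiv|F|+\bar X\int_0^1dw\,\Big\{36\,|w\,\delta c+c_8|+4r^2\frac{|\delta c|}{\bar w}\Big\}.\tag{13}$$

It suffices that the restriction hold on average with the weights in Eq. (13), so the integrable logarithms of $\bar w$ in the table do no harm. The value $\bar X=6$ covers $X_A$ with $\varrho_A\le1$, a gluon mass of 0.5 GeV, and $\lambda_B=0.35$ GeV. We also give results for $\bar X=10$. Appendix A yields

$$M\le a\,(38+31.3\,\bar X).\tag{14}$$

## IV. DECAY AMPLITUDES AND STRONG PHASES

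With $\kappa=2R/C_1$, Eqs. (1), (6) and (9) give

$$\zeta=\zeta_0+\kappa\,\frac{\Delta}{I_T},\qquad \zeta_0=\kappa\,c(1),\qquad c(1)=-0.0955-0.0381\,i.\tag{15}$$

The first term contains no decay constant, distribution amplitude or regulator. The second becomes small when the annihilation amplitude is large.

The heavy-quark limit can also be given in closed form. There twist three drops out, and $X_2$ is dominated by a large $w$-independent logarithm. Hence

$$\frac{I_P}{I_T}\to2\int_0^1dw\,[w\,c(w)+c_8]=c(1)+2c_8-aC_1\Big[\tfrac13+4s_c+4s_c^2L^2\Big]_{w=1}.\tag{16}$$

The integral follows from $dL/dw=1/(w\beta)$, which shows that $w^2(G+\tfrac13+Z)+4s_c^2L^2$ is the primitive of $2wG$ vanishing at $w=0$. Numerically, Eq. (16) equals $-0.0949-0.0295\,i$.

**Table I.** Magnitude and strong phase of $\zeta$.

| Mode | $z$, Eq. (15), first term | $\delta$ | $z$, Eq. (16) | $\delta$ |
|---|---|---|---|---|
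| $K^+K^-$, $K_L^{*+}K_L^{*-}$ | 0.45 | $-158^\circ$ | 0.43 | $-163^\circ$ |
| $B_s\to\pi^+\pi^-$ | 9.3 | $-158^\circ$ | 9.0 | $-163^\circ$ |

We make the following observations.

* Dominance of the twist-three double logarithm and dominance of the twist-two single logarithm give phases only $5^\circ$ apart. In both cases the phase comes from the $c\bar c$ cut.

* The result is independent of $\mu$ at this order, since $d(C_4+C_6)/d\ln\mu=\tfrac43aC_1$ cancels the logarithm in Eq. (4).

* For $K^{*\pm}K^\mp$, form the two eigenstates of charge conjugation. The $C$-odd state is $0^{--}$ and hence CP-even. By the selection rule, the charm loop and the dipole operator do not contribute to it. The axial currents give

$$\zeta_-=\frac{R}{C_1}\Big[(C_4-C_6)(1+\rho)+(C_{10}-C_8)\big(1-\tfrac\rho2\big)\Big],\tag{17}$$

  where $\rho$ is the ratio of the $s$-current to the $u$-current amplitude. In the symmetric limit, $\rho=1$ and $\zeta_-=0.028$. For any complex $\rho$ with $|\rho|\le2$, $|\zeta_-|\le0.04$. Special cases of this cancellation appear in Refs. [3, 9].

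* On the $K^*K$ states, charge conjugation equals minus the exchange $u\leftrightarrow s$. In the symmetric limit the QCD penguins, being even under this exchange, cannot produce the $C$-even state at any order.

## V. CP VIOLATION

The CP-averaged branching ratio fixes the combination $|I_T|\sqrt D$:

$$|I_T|\sqrt D=T_0\equiv\sqrt{\mathcal B/\mathcal B_0},\qquad \mathcal B_0=\frac{\tau_B\,|\lambda_uNC_1|^2}{16\pi m_B}.\tag{18}$$

Introduce the spinor $\chi=(e^{-i\varphi}+\zeta,\ e^{i\varphi}+\zeta)$. It has $|\chi|^2=2D$, and it defines the unit vector

$$\mathbf n=\frac{\big(|\chi_1|^2-|\chi_2|^2,\ -2\,\mathrm{Im}\,\chi_1^*\chi_2,\ 2\,\mathrm{Re}\,\chi_1^*\chi_2\big)}{|\chi|^2}.$$

Its first two components are $C$ and $S$. A subscript 0 on $\chi$, $\mathbf n$, $D$, $C$ or $S$ denotes the value at $\zeta_0$.

**Theorem.** *Let the amplitudes be those of Eqs. (6)–(8). For every endpoint prescription with $|X_{2,3}|\le\bar X$ that reproduces the branching ratio, the angle between $\mathbf n$ and $\mathbf n_0$ is at most $\eta$, where*

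$$\sin\frac\eta2=\frac{\kappa\,|\sin\varphi|\,M}{T_0\sqrt{D_0}}.\tag{19}$$

*If the right side is below 1, every point on the boundary of this spherical cap is attained.*

*Proof.* The angle $\theta$ between the unit vectors of two spinors obeys $\sin(\theta/2)=|\det(\chi,\chi_0)|/(|\chi||\chi_0|)$. Here $|\det(\chi,\chi_0)|=2|\sin\varphi|\,|\zeta-\zeta_0|$. Equations (15) and (18) then give

$$\sin\frac\theta2=\frac{|\sin\varphi|\,|\zeta-\zeta_0|}{\sqrt{DD_0}}=\frac{\kappa\,|\sin\varphi|\,|\Delta|}{T_0\sqrt{D_0}},\tag{20}$$

and Eq. (13) proves the bound.

For the converse, take $|X_{2,3}|=\bar X$, with phases that align each integrand of Eq. (11) with $F$. Then $|\Delta|=M$. Given $\zeta$ on the boundary, choose $Y$ so that $I_T=\kappa\Delta/(\zeta-\zeta_0)$. This is possible because $Y$ enters $I_T$ linearly and does not enter $\Delta$. The boundary condition on $\zeta$ is then exactly Eq. (18). ∎

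For the cases below, $C$ therefore ranges between $\sin(\arcsin C_0\pm\eta)$, and likewise $S$. The measured rates give $T_0=194$ for $K^+K^-$ and $T_0=2960$ for $\pi^+\pi^-$. Table II uses Eq. (14), with ranges rounded outward.

**Table II.** CP asymmetries at order $\alpha_s$, for central inputs. The ranges contain all endpoint prescriptions with the stated $\bar X$.

| | $B^0\to K^+K^-$ | $B_s\to\pi^+\pi^-$ |
|---|---|---|
| $(C_0,\ S_0)$ | $(0.28,\ 0.69)$ | $(-0.078,\ -0.185)$ |
| $(C,S)$ from Eq. (16) | $(0.22,\ 0.70)$ | $(-0.065,\ -0.198)$ |
| $\bar X=6$: $\eta$ | $9.5^\circ$ | $1.4^\circ$ |
| $C$ | $[0.11,\ 0.44]$ | $[-0.11,\ -0.05]$ |
| $S$ | $[0.56,\ 0.81]$ | $[-0.21,\ -0.16]$ |
| $\bar X=10$: $\eta$ | $14.8^\circ$ | $2.2^\circ$ |
| $C$ | $[0.02,\ 0.52]$ | $[-0.12,\ -0.03]$ |
| $S$ | $[0.48,\ 0.86]$ | $[-0.23,\ -0.14]$ |

Several remarks follow from the table.

(i) The signs of all four asymmetries are fixed, although $Y$ and all endpoint phases are free. The $B_s$ prediction uses no flavor symmetry beyond isospin.

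(ii) For kaons, let $\rho$ be the ratio of $I_T$ with $s\bar s$ from the weak vertex to $I_T$ with $u\bar u$. Applying Eq. (9) to each flavor replaces $\zeta_0$ by $\zeta_0(1+\rho)/2$ and leaves the bound on $\Delta$ unchanged. A real positive $\rho$ preserves the central phase. For $1/2\le\rho\le2$, $C_0$ runs from 0.22 to 0.34. A phase of $\rho$ would shift $\delta$, and we have not bounded it.

(iii) The rates require $|I_T|\approx180$ for kaons and $330$ for pions. This is the known tension between the two modes [10]. It signals either large flavor breaking at the endpoints or charm effects beyond this order. Only the second possibility can move the $B_s$ asymmetries out of their range at fixed $\bar X$, so they provide a test.

(iv) Longitudinal $K^{*+}K^{*-}$ has the same center as $K^+K^-$. Since $9r_{K^*}^2<r_K^2$, the bound (14) also holds for it, and a rate measurement will fix $\eta$.

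(v) For the $C$-odd $K^*K$ state, Eq. (17) gives $C=0$ in the symmetric limit. The angle $\alpha$ inferred from $S$ is then shifted by only $-1.6^\circ$. For $|\rho|\le2$, $|C|\le0.08$ and the shift is at most $2.3^\circ$. Uncalculated three-gluon terms are formally of the same order as $C_4-C_6$. The large direct asymmetry of Ref. [5] is thus not confirmed. The $C$-odd state can be isolated where the two $K^*$ bands interfere in $B^0\to K^+K^-\pi^0$.

(vi) Table II does not include higher orders. A known part of the next order is the loop of the penguin operators [2]. At $\mu=m_b$ it adds to $c$ the term
$$a\,\big\{C_3[\tfrac43-G_0-G_b]-(C_4+C_6)[3G_0+G+G_b]\big\},$$
where $G_0$ and $G_b$ are Eq. (5) for a massless quark and for the $b$ quark. At $w=1$ this equals $a(0.40+0.62i)$. It moves the centers to $(0.20,\,0.66)$ and $(-0.069,\,-0.21)$, which indicates a perturbative uncertainty of up to about 30% in $C$.

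(vii) The arXiv version of Ref. [9] gives $C=0.39$ and $|S|=0.02$ for $K^+K^-$, and $C=-0.36$ for $B_s\to\pi^+\pi^-$. The last two values are far from ours, although the twist-two kernels have the same form. We have not located the cause. We note that the imaginary part of the total penguin amplitude in Table I of that paper changes from $+1.0$ to $-1.0$ between $\mu=m_b/2$ and $2m_b$, whereas the leading scale dependence should cancel.

## VI. CONCLUSIONS

We have obtained the penguin-to-tree ratio of pure annihilation decays into $PP$ and longitudinal $VV$ states at order $\alpha_s$, through twist three. Its dependence on the endpoint region is confined to the remainder $\Delta$, which has no double logarithm. The sharp bound (19) converts a measured rate into an allowed region for the CP asymmetries, whose size falls as $\mathcal B^{-1/2}$. Predictions tied to one regulator are thereby replaced by a statement valid for the whole class defined in Sec. III.

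The center of the region is independent of the distribution amplitudes, while its numerical radius assumes their asymptotic forms. We have not treated three-parton states [11], spectator-momentum terms in the twist-three numerators, nonperturbative charm loops or transverse polarizations. The cleanest test is $C(B_s\to\pi^+\pi^-)\approx-0.08$.

## APPENDIX A: INPUT PARAMETERS

At $\mu=m_b$ we take $\alpha_s=0.224$, $s_c=0.09$ and [2]

$$C_1=1.081,\quad C_3=0.014,\quad C_4=-0.036,\quad C_6=-0.042,$$
$$C_8=0.060/129,\quad C_{10}=0.223/129,\quad C_{8g}^{\rm eff}=-0.151.$$

The chiral factors are $r_K=r_\pi=1.4$ and $r_{K^*}=0.31$. Both lifetimes are 1.52 ps. The other inputs are:

| | $\lvert\lambda_u\rvert$ | $R$ | $\varphi$ | $m_B$ | $f_B$ | $f_M$ | $\mathcal B_0$ |
|---|---|---|---|---|---|---|---|
| $K^+K^-$ | $3.6\times10^{-3}$ | 2.36 | $90^\circ$ | 5.28 | 0.190 | 0.156 | $2.08\times10^{-12}$ |
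| $\pi^+\pi^-$ | $8.4\times10^{-4}$ | 49 | $-65^\circ$ | 5.37 | 0.230 | 0.130 | $7.88\times10^{-14}$ |

Masses and decay constants are in GeV. We ignore the $B_s$ width difference in Eq. (18); including it would reduce $\eta$ by about 3%.

Equation (5) gives $G(1)=1.574+1.977i$. Put $\delta G=G(w)-G(1)$, so that $\delta c=-aC_1\delta G$. Define

$$g_2=|0.302-1.081\,w\,\delta G|,\qquad g_3=|\delta G|/\bar w,\qquad g_F=w\,e(w)\,|\delta G|.$$

| $w$ | $\delta G$ | $g_2$ | $g_3$ | $g_F$ |
|---|---|---|---|---|
| 0 | $0.03-1.98i$ | 0.302 | 1.98 | 0 |
| 0.09 | $0.18-1.98i$ | 0.343 | 2.18 | 0.73 |
| 0.18 | $0.38-1.98i$ | 0.447 | 2.46 | 1.02 |
| 0.27 | $0.69-1.98i$ | 0.586 | 2.87 | 1.19 |
| 0.324 | $1.02-1.98i$ | 0.695 | 3.29 | 1.29 |
| 0.36 | $1.81-1.98i$ | 0.868 | 4.19 | 1.56 |
| 0.375 | $1.70-1.36i$ | 0.673 | 3.48 | 1.27 |
| 0.429 | $1.38-0.79i$ | 0.497 | 2.78 | 0.91 |
| 0.563 | $0.84-0.32i$ | 0.283 | 2.05 | 0.45 |
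| 0.706 | $0.47-0.14i$ | 0.118 | 1.66 | 0.18 |
| 0.823 | $0.25-0.06i$ | 0.098 | 1.45 | 0.06 |
| 1 | 0 | 0.302 | 1.23 | 0 |

The trapezoidal rule gives $\int g_2=0.346$, $\int g_3=2.17$, $\int g_F=0.56$ and $\int|\ln w|\,g_3=2.4$. In the last integral the logarithm is integrated exactly on the first interval. We round these up to 0.35, 2.2, 0.6 and 2.5. Then

$$|F|\le a\,(23.3+3.9+10.6),$$

and the coefficient of $\bar X$ in Eq. (13) is at most $a\,(12.6+18.7)$. This is Eq. (14).

## APPENDIX B: THE DECAY AMPLITUDES

**Initial state.** Emission from the spectator and from the $b$ quark gives

$$H^{\mu\nu}=\frac14\mathrm{Tr}\Big\{(\not{p}_B+1)\gamma_5\Big[\frac{\gamma^\nu\not{k}_2\Gamma^\mu}{v}-\frac{\Gamma^\mu(\not{k}_1+1)\gamma^\nu}{\bar w}\Big]\Big\}.\tag{B1}$$

Both light-quark currents are conserved. We may therefore drop $k_1^\mu$ and $k_2^\nu$, and replace $k_2^\mu$ by $p_B^\mu$ and $k_1^\nu$ by $p_B^\nu$. By parity, the $\epsilon$ tensor does not contribute to a $0^+$ state. Define

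$$h_+=p_B\cdot k_2=\frac{\bar w+v}2,\qquad h_-=k_1\cdot k_2=\frac{\bar w-v}{2}.$$

The two structures in Eq. (3) give, respectively,

$$\frac{p_B^\mu p_B^\nu-h_+g^{\mu\nu}}{v}-\frac{p_B^\mu p_B^\nu+h_+g^{\mu\nu}}{\bar w},\qquad \frac1w\Big(\frac1v-\frac1{\bar w}\Big)\big(p_B^\mu p_B^\nu-h_-g^{\mu\nu}\big).$$

Writing each as $A\,p_B^\mu p_B^\nu-B\,g^{\mu\nu}$, we have

$$(A,B)=\frac{2}{v\bar w}\,(h_-,\ h_+^2)\ \ \text{for } c,\qquad (A,B)=\frac{2}{wv\bar w}\,(h_-,\ h_-^2)\ \ \text{for } c_8.\tag{B2}$$

**Final state.** The light-meson tensor is $L^{\mu\nu}=\mathrm{Tr}[\gamma^\mu M_1\gamma^\nu M_2]$. We use the on-shell projectors of Ref. [3]:

$$M_1=\not{p}\gamma_5\,\phi-\frac r2\gamma_5N_1,\qquad M_2=\not{q}\gamma_5\,\phi-\frac r2\gamma_5N_2,\qquad N_i=\frac{\not{\ell}_{\bar q}\not{\ell}_q}{\ell_{\bar q}\cdot\ell_q}.$$

Here $\ell_q$ and $\ell_{\bar q}$ are the on-shell constituent momenta of meson $i$. The transverse momenta are averaged over azimuth and sent to zero at the end. Mixed twist-two and twist-three terms contain an odd number of Dirac matrices and vanish.

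At twist two, $L^{\mu\nu}=-2g_\perp^{\mu\nu}\phi(x)\phi(y)$, so $H\cdot L=4B\,\phi(x)\phi(y)$.

At twist three, $L^{\mu\nu}=-\tfrac{r^2}{4}\mathrm{Tr}[\gamma^\mu N_1\gamma^\nu N_2]$. Let the antiquark in $M_1$ have momentum $xp+l+(\mathbf l^2/x)q$ and the quark in $M_2$ have momentum $yq+l'+(\mathbf l'^2/y)p$. Their partners carry the complementary fractions and opposite transverse momenta. Then

$$N_1=1+(2x-1)[\not{p},\not{q}]-\frac{x\bar x}{\mathbf l^2}[\not{p},\not{l}]-[\not{q},\not{l}],$$

$$N_2=1+(2y-1)[\not{p},\not{q}]+\frac{y\bar y}{\mathbf l'^2}[\not{q},\not{l}']+[\not{p},\not{l}'].$$

The singular terms could in principle generate derivatives of $c(w)$, since $w$ depends on $l\cdot l'$. They do not, as the two required traces show.

First, $\gamma^\mu N_1\gamma_\mu=4$, so $\mathrm{Tr}[\gamma^\mu N_1\gamma_\mu N_2]=16$.

Second, conjugation by $\not{p}_B$ exchanges $p$ and $q$ and reverses $l$. The product of the two singular terms is then proportional to $\mathrm{Tr}([\not{q},\not{l}][\not{q},\not{l}'])=0$. A singular term has zero trace with $1$ and with $[\not{p},\not{q}]$. Its trace with the last term of the other $N_i$ is proportional to $l\cdot l'/\mathbf l^2$ or $l\cdot l'/\mathbf l'^2$, which averages to zero. Using $[\not{p},\not{q}]^2=1$, we are left with

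$$\mathrm{Tr}[\not{p}_BN_1\not{p}_BN_2]\to4-4(2x-1)(2y-1)=16h_-.$$

Thus $H\cdot L=4r^2(B-h_-A)$ at twist three. Since $h_+^2-h_-^2=v\bar w$, Eq. (B2) gives

$$B-h_-A=2\ \ \text{for } c,\qquad B-h_-A=0\ \ \text{for } c_8.\tag{B3}$$

For longitudinal vectors the projectors have no $\gamma_5$, which reverses the relative sign of the twist-three term. That term also acquires the factor $\Phi_v(\bar x)\Phi_v(y)$, with $\Phi_v(y)=3(2y-1)$. Together these give the stated $\psi$.

**Assembly.** Multiplying $H\cdot L/4$ by the gluon propagator $1/v$ gives the integrands of Eqs. (7) and (8). The remaining factors are $g_s^2$, the color factor $C_F/(2N_c^2)$, the 2 in the vertex, $f_Bf_M^2/4^3$ from the projectors and $4^2$ from the traces. With $G_F/\sqrt2$ they combine into $N$.

As a check, the prescription $X_2=X_A+\ln\bar w$, $Y=X_A^2$ gives

$$I_T=18\,(X_A-4+\pi^2/3)+2r^2X_A^2,$$

which is the known tree-level result [2, 3].
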